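\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vv}{\boldsymbol{1}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inn}{\text{ in }}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{open}{Open problem}

\title{A shape theorem for general degenerate random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each site of $\Z^d$, $d\ge2$, an independent random set of arrows to its neighbours: all $2d$ arrows with probability $q$, and otherwise a set drawn from an arbitrary law. We show that, apart from at most two values of $q$, the resulting directed graph is in one of three phases. Either all clusters are finite, or the infinite clusters have as their asymptotic shape a deterministic convex cone that contains no line, or that shape is $\R^d$ and there is a unique infinite strongly connected component. Exponential estimates hold throughout each phase. No symmetry, orientation or positive association is assumed, and no arrow need be present at every site. A main step is a Grimmett--Marstrand construction for such graphs, in which a fixed point argument takes the place of lattice symmetry.
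\end{abstract}

\section{The model and main results}

Let $d\ge2$, let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and put $\mc E=\{\pm e_1,\dots,\pm e_d\}$ and $\vv=e_1+\dots+e_d$. A \emph{degenerate random environment} \cite{DRE} is an i.i.d.\ family $(\mc G_x)_{x\in\Z^d}$ of subsets of $\mc E$. There is an arrow from $x$ to $x+e$ when $e\in\mc G_x$. Paths follow arrows unless we call them lattice paths, and $x\to y$ means that there is a path from $x$ to $y$. The forward cluster, backward cluster and strongly connected component of $x$ are
\[
\mc C_x=\{y:x\to y\},\qquad \mc B_x=\{y:y\to x\},\qquad \mc M_x=\mc C_x\cap\mc B_x .
\]
They record where a walk in a non-elliptic random environment can go, where it can have come from, and from where it can return. The radius $\rad$ of any of these sets is the supremum of $\|y-x\|$ over its elements, where $\|\cdot\|$ is the maximum norm. Write $o$ for the origin and $O_r=[-r,r]^d$. For $A\subset\Z^d$ and a closed cone $C$, we write $\frac1nA\to C$ if for all $\epsilon,r>0$ and all large $n$,
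\[
O_r\cap\tfrac1nA\subset C+O_\epsilon\qquad\text{and}\qquad O_r\cap C\subset\tfrac1nA+O_\epsilon .
\]

In the \emph{half-orthant model}, $\mc G_x$ equals $\{e_1,\dots,e_d\}$ with probability $p$ and equals $\mc E$ otherwise. Its forward cluster is that of the orthant model with the holes filled in, and there is a $p_c\in(0,1)$ such that $\mc C_o=\Z^d$ for $p<p_c$ and $\mc C_o\ne\Z^d$ for $p>p_c$ \cite{Phase}. Let $\tilde p_c\ge p_c$ be the threshold above which $\mc C_o$ lies in a translate of $\{z:z\cdot\vv\ge\eta\|z\|_1\}$ for some $\eta>0$. Holmes and Salisbury \cite{Shape} proved the following for $p$ close to $1$, and Beekenkamp \cite{Bee} extended it to the range stated.

\begin{theoremA}
For the half-orthant model with $p>\tilde p_c$, there is a deterministic closed convex cone $C$ such that $\frac1n\mc C_o\to C$ almost surely.
\end{theoremA}

Holmes and Salisbury ask whether this holds for all $p>p_c$, whether $\mc M_o$ is then finite, and whether more general environments have a shape theorem. We take up the last question, with essentially no restriction on the environment.

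Let $\nu$ be \emph{any} probability law on the subsets of $\mc E$. Under $\P_q$ the $\mc G_x$ are i.i.d.\ with law
\[
(1-q)\nu+q\,\delta_{\mc E}.
\]
Every law that gives positive mass to $\mc E$ has this form. The choice $\nu=\delta_\emptyset$ is site percolation, and $\nu=\delta_{\{e_1,\dots,e_d\}}$ is the half-orthant model with $p=1-q$. In the first of these, connections between open sites can be reversed. In the second, every cluster contains a translate of an orthant. These properties are what allow paths to be joined together, and in general we have neither. Nor do we have a time direction, a lattice symmetry, or the FKG inequality.

Here is our main result. The letters $c$ and $K$ denote positive constants whose values may change from line to line.

\begin{theorem}\label{main}
Fix $d\ge2$ and $\nu$. There are $0\le q_1\le q_2<1$ such that the following hold for $q\in(0,1)$.
\begin{enumerate}
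\item[\emph{(a)}] If $q<q_1$ then $\P_q(\rad\mc C_o\ge r)\le Ke^{-cr}$.
\item[\emph{(b)}] If $q>q_1$ then $\mc C_o$ is infinite with positive probability, and $\P_q(r\le\rad\mc C_o<\infty)\le Ke^{-cr}$. The same is true of $\mc B_o$.
\item[\emph{(c)}] If $q>q_1$ and $q\ne q_2$ then there is a deterministic closed convex cone $C$, with non-empty interior, such that almost surely
\[
\tfrac1n\mc C_o\to C\ \text{ on }\{|\mc C_o|=\infty\},\qquad \tfrac1n\mc B_o\to -C\ \text{ on }\{|\mc B_o|=\infty\}.
\]
Moreover, for each closed cone $H$ there are constants such that for $y\in H\cap\Z^d$,
\begin{align}
\P_q(o\to y)&\le Ke^{-c\|y\|}&&\text{if }H\cap C=\{o\},\label{out}\\
\P_q(|\mc C_o|=|\mc B_y|=\infty,\ o\not\to y)&\le Ke^{-c\|y\|}&&\text{if }H\setminus\{o\}\subset\operatorname{int}C.\label{in}
\end{align}
\item[\emph{(d)}] If $q<q_2$ then $\P_q(\rad\mc M_o\ge r)\le Ke^{-cr}$. If $q_1<q<q_2$ then $C$ contains no line.
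\item[\emph{(e)}] If $q>q_2$ then $C=\R^d$. Almost surely, $x\to y$ whenever $\mc C_x$ and $\mc B_y$ are infinite, and there is exactly one infinite strongly connected component.
\end{enumerate}
\end{theorem}

In particular there is no interval of $q$ on which the shape is a half-space or a wedge. If $\nu$ is invariant under $x\mapsto-x$ then $C=-C$, so $q_1=q_2$. For site percolation, (a) and (b) are the classical sharpness theorems on the two sides of the critical point.

\begin{open}
Describe the clusters at $q_1$ and at $q_2$.
\end{open}

Our proofs vary $q$, and say nothing about these two values. The question at $q_1$ includes the continuity of the transition for site percolation; see \cite{OAI} for $d=3$.

The first corollary covers the environments that satisfy Condition 2 of \cite{Phase}. It answers the three questions from \cite{Shape}, and also the question in \cite{Bee} of whether $p_c=\tilde p_c$.

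\begin{corollary}\label{cor:orthant}
Suppose that $\nu$-almost every set contains $e_1$. Then $q_1=0$, and $\mc C_o=\Z^d$ a.s.\ for $q>q_2$. For $0<q<q_2$, $\mc M_o$ is a.s.\ finite, $e_1\in\operatorname{int}C$, and for all $u\in\Z^d$ and $a\in\Z^d\cap\operatorname{int}C$,
\[
\tfrac1n\inf\{k\in\Z:nu+ka\in\mc C_o\}\longrightarrow\inf\{t:u+ta\in C\}\in\R\qquad\text{a.s.}
\]
For the half-orthant model one may take $a=\vv$, and $p_c=\tilde p_c=1-q_2$.
\end{corollary}

The way in which $q$ enters the model is not important. Call a law \emph{regular} if it equals $(1-q)\nu+q\delta_{\mc E}$ for some $\nu$ and some $q\in(0,1)\setminus\{q_1,q_2\}$, so that Theorem \ref{main} places it in one of the three phases.

\begin{corollary}\label{cor:families}
Lebesgue-almost every law on the subsets of $\mc E$ is regular. Suppose that $(\mu_t)$ is a family of laws with $\mu_t(\{\mc E\})>0$, and that $\mu_t(\mc U)$ is strictly increasing in $t$ for every non-trivial increasing collection $\mc U$ of subsets of $\mc E$. Then $\mu_t$ is regular for all but at most two values of $t$.
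\end{corollary}

For example, this applies when the $2d$ arrows at a site are present independently, with probabilities $p_e(t)\in(0,1)$ that increase strictly in $t$. These are resistor--diode networks of the kind considered by Redner \cite{Red}.

\begin{open}
Extend Theorem \ref{main} to laws that give no mass to $\mc E$.
\end{open}

In Section \ref{sec:main} we deduce Theorem \ref{main} from a series of lemmas, and then compare the argument with earlier work. The lemmas are proved in Section \ref{sec:lemmas} and the corollaries in Section \ref{sec:cor}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

A subset of $\R^d$ that is used as a set of sites stands for its lattice points, and $[x]$ is a lattice point nearest to $x$. We write ``$A\to A'\inn\Lambda$'' if some path from $A$ to $A'$ has all its vertices in $\Lambda$. An event is \emph{increasing} if adding arrows preserves it.

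To \emph{free} a site $z$ is to replace $\mc G_z$ by $\mc E$. This turns an environment $\omega$ into $\omega^z$, and for any event $F$,
\begin{equation}\label{energy}
\P_q(\omega^z\in F)\le\P_q(F)/q .
\end{equation}
A \emph{sprinkling} of density $\epsilon$ frees each site independently with probability $\epsilon$. If we apply sprinklings of total density at most $\epsilon$ to $\P_q$, the result is dominated by $\P_{q+\epsilon}$. Let $E$ be an increasing event that depends on finitely many sites. Call $z$ \emph{pivotal} if $\omega\notin E$ and $\omega^z\in E$. Russo's formula reads
\begin{equation}\label{russo}
(1-q)\frac{d}{dq}\P_q(E)=\sum_z\P_q(z\text{ is pivotal}).
\end{equation}

We begin with three general tools. The first turns an event of moderate probability into a very likely one, at the cost of a small translation.

\begin{lemma}\label{amplify}
Let $0<q<q'<1$. There are $\kappa>0$ and $m_0$ such that for $m\ge m_0$ and every increasing event $E$ that depends on finitely many sites, the union $E_m$ of the translates of $E$ by $o,e_1,\dots,me_1$ satisfies $\P_{q'}(E_m^c)\le m^{-\kappa}/\P_q(E)$.
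\end{lemma}

The second lets us continue a path through a region that has already been examined.

\begin{lemma}\label{restart}
Let $Z,\Lambda,\Lambda'$ be finite sets of sites, and let $T\subset\Z^d$.
\begin{enumerate}
\item[\emph{(a)}] Let $a=\P_q(Z\to T\inn\Lambda)$. Let $a'$ be the probability of the same event when the environment is conditioned to take given values on $Z$, and $\Lambda$ is then sprinkled with density $\epsilon$. Then $a'\ge\epsilon a$, and $1-a'\le(1-\epsilon)^k+\beta^{-k}(1-a)$ for every $k$, where $\beta$ is the smallest atom of the law of $\mc G_o$.
\item[\emph{(b)}] $\P_q(x\to z\inn\Lambda\cup\Lambda')\ge\dfrac{q}{|\Lambda'|}\,\P_q(x\to y\inn\Lambda)\,\P_q(y\to z\inn\Lambda')$.
\end{enumerate}
\end{lemma}

For the third, let $S\ni o$ be finite. For $y\notin S$ let $\pi_{q,S}(y)$ be the probability that some path from $o$ to $y$ has all its other vertices in $S$. For $\lambda\in\R^d$ put
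\[
\varphi_{q,\lambda}(S)=\sum_{y\notin S}\pi_{q,S}(y)e^{\lambda\cdot y}.
\]

\begin{lemma}\label{phi}
\emph{(a)} If $\varphi_{q,\lambda}(S)<1$ for some $S$, then
\begin{equation}\label{tilt}
\P_q(o\to y)\le Ke^{-\lambda\cdot y-c\|y\|}\qquad\text{for all }y .
\end{equation}
\emph{(b)} Let $\Lambda$ be finite, $T\subset\Lambda$, $o\in\Lambda\setminus T$ and $a\le1$. Suppose that $\sum_{y\in\Lambda\setminus S}\pi_{q,S}(y)\ge a$ whenever $o\in S\subset\Lambda\setminus T$. Then $\P_{q'}(o\to T\inn\Lambda)\ge1-e^{-a(q'-q)}$ for $q'>q$.
\end{lemma}

Now define
\[
q_1=\inf\{q\in(0,1]:\P_q(|\mc C_o|=\infty)>0\}.
\]
At this stage we know nothing about the directions in which an infinite cluster grows. The next lemma finds coordinates in which it can be steered in $d$ independent directions. It is essential that $\alpha$ does not depend on $r$.

\begin{lemma}\label{hops}
There is a $b=b(d)$ with the following property. For $q>q_1$ and $\eta>0$ there is an $\alpha>0$ such that for every $r$, some linear map $L$ with $LO_1\supset O_r$ satisfies
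\[
\P_q\big(o\to L(e_i+O_\eta)\inn LO_b\big)\ge\alpha,\qquad i=1,\dots,d .
\]
\end{lemma}

A renormalisation built on Lemma \ref{hops} gives a direction $v$ along which any two long paths can be joined. This replaces the orthant of the half-orthant model.

\begin{lemma}\label{junction}
Let $q_0>q_1$. There are $v\in\Z^d$ with $\|v\|\ge5$, and constants $c,K,K_0$, such that for all $q\ge q_0$, $m\ge1$ and $z\in\Z^d$, each of the following has $\P_q$-probability at least $1-Ke^{-cm}$:
\begin{enumerate}
\item[\emph{(a)}] some site of $z+O_m$ has an infinite forward cluster;
\item[\emph{(b)}] the event $J_m(z)$ that $x\to y\inn z+O_{K_0m}$ for all $x\in z+O_{3m}$ with $\rad\mc C_x\ge m$ and all $y\in z+mv+O_{3m}$ with $\rad\mc B_y\ge m$.
\end{enumerate}
\end{lemma}

The event $J_m(z)$ depends only on sites within distance $Km$ of $z$. We use it as follows. When $\|y-x\|>4m$, an \emph{$m$-link from $x$ to $y$} is a path from $x+O_m$ to $y+O_m$. Its \emph{entrance} is its first vertex at distance $2m$ from $x$, and its \emph{exit} is its last vertex at distance $2m$ from $y$. The entrance comes before the exit. The backward cluster of the entrance and the forward cluster of the exit have radius at least $m$. So on $J_m(y)$, the exit of any $m$-link to $y$ is connected to the entrance of any $m$-link from a point of $y+mv+O_m$. Any number of links can be joined in this way.

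For $q>q_1$ let $C$ be the set of $u\in\R^d$ such that, for every $\epsilon>0$,
\[
\P_q(O_{\epsilon n}\not\to nu+O_{\epsilon n})\ \text{ decays exponentially as }n\to\infty\quad(n\text{ real}).
\]
Call a site \emph{bi-infinite} if its forward and backward clusters are both infinite.

\begin{lemma}\label{cone}
Let $q\ge q_0>q_1$, and let $v$ be as in Lemma \ref{junction}. Then Theorem \ref{main}(b) holds, and $O_r$ contains a bi-infinite site with probability at least $1-Ke^{-cr}$. The set $C$ is a closed convex cone that contains $v+O_1$, and \eqref{in} holds.
\end{lemma}

We shall enlarge $C$ by means of a finite-size criterion.

\begin{lemma}\label{criterion}
For $q>q_1$ there is a $c_0>0$ with the following property. Let $\ell$ be a Euclidean unit vector. Suppose that $x\in\Z^d$ and integers $m,R$ satisfy $R\ge1/c_0$, $\sqrt R\le m\le c_0\,\ell\cdot x$, and
\[
\P_q(O_m\to x+O_m\inn O_R)\ge1-c_0m/R .
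\]
Then $\ell\cdot u>0$ for some $u\in C$.
\end{lemma}

We turn to the second threshold. For $x\in\Z^d$ put
\[
\psi_q(x)=\inf_{R\ge1}\log\frac{|O_R|}{q\,\P_q(o\to x\inn O_R)},\qquad
D_q=\{\lambda\in\R^d:\lambda\cdot x\le\psi_q(x)\text{ for all }x\}.
\]
Both decrease as $q$ increases, and $D_1=\{o\}$. Define
\[
q_2=\inf\{q\in(0,1]:D_q=\{o\}\}.
\]
For $q<q_2$ this definition gives exponential decay of $\P_q(o\to y)$, for paths of moderate size, in an open half-space of directions. It says nothing about the bounding hyperplane. Part (a) of the next lemma supplies the missing decay.

\begin{lemma}\label{tilted}
\emph{(a)} If $0<q<q_2$ then $\varphi_{q,\lambda}(S)<1$ for some $\lambda$ and $S$.

\emph{(b)} If $q>q_2$ then $\varphi_{q,\lambda}(S)\ge1$ for all $\lambda$ and $S$. Also, for $x\in\Z^d$ and $\delta>0$ there is a $K$ such that $\P_q(o\to Mx\inn O_{KM})\ge e^{-\delta M}$ for all large integers $M$.
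\end{lemma}

\begin{lemma}\label{upper}
If $q_1<q<q_2$ then $C$ contains no line and \eqref{out} holds.
\end{lemma}

The last lemma says that above $q_2$, raising $q$ is at least as useful as moving the starting point against the direction $v$, at an almost macroscopic speed.

\begin{lemma}\label{drift}
Let $q_0>\max(q_1,q_2)$, and let $v$ be as in Lemma \ref{junction}. There is a $K_1$ such that the following holds for each $\delta>0$ and all large $R$. Put $w=-\lceil K_1\log R\rceil v$. For every $T\subset O_{2R}\setminus O_{R/2}$, the function $g_s(x)=\P_s(x\to T\inn O_{2R})$ satisfies
\[
\frac{\partial}{\partial s}g_s(x)\ge R^{1-\delta}\big(g_s(x+w)-g_s(x)\big)-\frac1R,\qquad x\in O_{R/8},\quad q_0\le s<1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(a) and (d):} Suppose that $\varphi_{q,o}(S)\ge1$ for all $S$. Lemma \ref{phi}(b), with $\Lambda=O_R$, $T=\{y:\|y\|=R\}$ and $R\to\infty$, shows that $q\ge q_1$. So for $q<q_1$ we have \eqref{tilt} with $\lambda=o$, which gives (a). By Lemma \ref{tilted}(b), the same observation gives $q_1\le q_2$.

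For $q<q_2$, \eqref{tilt} holds for some $\lambda$, by Lemma \ref{tilted}(a). Hence
\[
\P_q(y\in\mc M_o)\le\min\{\P_q(o\to y),\P_q(o\to-y)\}\le Ke^{-c\|y\|}.
\]
With Lemma \ref{upper} this proves (d). It also shows that $q_2$ is at most the critical point of site percolation, so $q_2<1$.

\medskip\noindent\textbf{(e):} Let $q>q_2$ and suppose that $C\ne\R^d$. Then there is a unit vector $\ell$ with $\ell\cdot u\le0$ for all $u\in C$. Choose $q_2<q_0<s_1<s_2<q$, and take $v$ from Lemma \ref{junction}. Since $v\in\operatorname{int}C$, we have $\ell\cdot v<0$. Let $\kappa$ be given by Lemma \ref{amplify} for the pair $s_2<q$. Fix $\delta\in(0,\frac1{10})$ with $(3d+3)\delta<\kappa(1-3\delta)$. Let $R$ be a large integer and put $h=R^{1-3\delta}$. We claim that
\begin{equation}\label{climb}
\P_{s_2}\big(o\to\{y:\ell\cdot y\ge h\}\inn O_{2R}\big)\ge c,
\end{equation}
with $c>0$ independent of $R$.

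Let $\Lambda=\{y\in O_R:\ell\cdot y\ge-R^{1-2\delta}\}$. Call $\{y\in\Lambda:\ell\cdot y\ge h\}$ its top and $\{y\in\Lambda:\|y\|=R\}$ its side. Let $S\subset\Lambda$ contain $o$ and avoid both. By Lemma \ref{tilted}(b), $\varphi_{q_0,\ell/h}(S)\ge1$. In this sum the sites outside $\Lambda$ contribute at most $|O_R|e^{-R^\delta}\le\frac12$, and all weights are at most $e^2$. So Lemma \ref{phi}(b) applies with $a=e^{-2}/2$. It gives an $\alpha>0$, independent of $R$, such that under $\P_{s_1}$ either the top or the side is reached from $o$ in $\Lambda$ with probability at least $\alpha$.

If it is the top, \eqref{climb} follows. If it is the side, apply Lemma \ref{drift} with $T=\{y\in O_{2R}\setminus O_{R/2}:\ell\cdot y\ge h\}$, and put $\gamma=R^{1-\delta}$. For $\frac12(s_2-s_1)\gamma\le j\le\gamma$, the translate of the side by $jw$ lies in $T$, so $g_{s_1}(jw)\ge\alpha$. Let $(N_t)$ be a Poisson process of rate $\gamma$, stopped on reaching $\lfloor\gamma\rfloor$. Then $N_tw\in O_{R/8}$, so by Lemma \ref{drift} the derivative of $t\mapsto\E[g_{s_2-t}(N_tw)]$ is at most $1/R$. Therefore
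\[
g_{s_2}(o)\ge\E[g_{s_1}(N_{s_2-s_1}w)]-1/R\ge\alpha/2,
\]
and \eqref{climb} holds in this case too.

Let $m=\lfloor c_0h/2\rfloor$. By \eqref{climb} there is an $x$ with $\ell\cdot x\ge h$ and $\P_{s_2}(o\to x+O_m\inn O_{2R})\ge cR^{-3d\delta}$. By Lemma \ref{amplify} and the choice of $\delta$,
\[
1-\P_q(O_{2m}\to x+O_{2m}\inn O_{3R})\le KR^{3d\delta}m^{-\kappa}=o(m/R).
\]
Lemma \ref{criterion} now contradicts the choice of $\ell$. So $C=\R^d$.

Fix sites $x$ and $y$. With probability tending to $1$ as $m\to\infty$, there is an $m$-link from $mv$ to $-mv$, and $J_m(o)$ and $J_m(-mv)$ occur. If $\mc C_x$ and $\mc B_y$ are infinite, then $x$ is connected to the entrance of this link and its exit is connected to $y$. Thus $x\to y$ almost surely on that event. By Lemma \ref{cone} there are infinitely many bi-infinite sites. They therefore form an infinite strongly connected component, and there can be no other.

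\medskip\noindent\textbf{(c):} We have \eqref{in} by Lemma \ref{cone}. We have \eqref{out} by Lemma \ref{upper} if $q<q_2$, and it is vacuous if $q>q_2$. Fix $\epsilon$ and $r$. The points of $O_r$ at distance at least $\epsilon$ from $C$ generate a closed cone $H$ with $H\cap C=\{o\}$. By \eqref{out}, $\mc C_o\cap H$ is a.s.\ finite, which gives the first inclusion in the definition of convergence.

For the second, choose finitely many small closed boxes $Q\subset\operatorname{int}C\setminus\{o\}$ such that, for each $z\in O_r\cap C$, one of them lies in $z+O_\epsilon$. By Lemma \ref{cone}, \eqref{in} and the Borel--Cantelli lemma, for all large $n$ each $nQ$ contains a bi-infinite site, and this site lies in $\mc C_o$ if $\mc C_o$ is infinite. The same argument applies to $\mc B_o$, after translating \eqref{out} and \eqref{in} by $-y$.
\end{proof}

The proof in \cite{Shape} applies the subadditive ergodic theorem to paths in slabs. Ours is closer to the theory of supercritical percolation. Lemma \ref{restart}(a) and the dynamic renormalisation in Lemma \ref{junction} follow Grimmett and Marstrand \cite{GM}; see also \cite{BG}. Those papers steer by reflections and the FKG inequality. Reflections were dispensed with by Bezuidenhout and Gray \cite{BGray}, for attractive systems with a time direction, and by Martineau and Tassion \cite{MT}, for undirected percolation. Here the steering comes from Lemma \ref{hops}, whose fixed point equation resembles that of Tyler's scatter estimator \cite{Tyler}. The FKG inequality is replaced by Lemma \ref{amplify}. The idea there, of bounding influences by approximate translation invariance, is taken from \cite{DKT}.

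Lemma \ref{phi} is the argument of Duminil-Copin and Tassion \cite{DCT}, which Garet and Marchand \cite{GMor} have adapted to percolation in a given direction. Lemmas \ref{tilted} and \ref{drift} are what exclude further phases between (d) and (e). Lemma \ref{drift} was suggested by Durrett's proof that the edge speed of oriented percolation is strictly increasing \cite{Dur}, and its last step adapts a two-arm estimate of Cerf \cite{Cerf}.

\section{Proofs of Lemmas}\label{sec:lemmas}

We use three results from the literature. The first is the influence inequality of Kahn--Kalai--Linial and Talagrand, for finite product spaces (\cite{Tal}, \cite[Chapter 10]{OD}). If $I_z$ is the probability that resampling $\mc G_z$ changes whether an event $A$ occurs, then
\begin{equation}\label{kkl}
\sum_zI_z\ge c\,\P(A)(1-\P(A))\log(1/\max_zI_z),
\end{equation}
where $c$ depends only on a lower bound for the atoms of $\mc G_z$.

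The second concerns independent bond percolation on the oriented graph $\mathbb L_d$. This has vertex set $\Z^{d-1}\times\Z$, and a bond from $(z,t)$ to $(z',t+1)$ whenever $\|z-z'\|_1\le1$. The \emph{lifetime} of a vertex is the supremum of the lengths of open paths starting there. The \emph{backward lifetime} is defined likewise, and has the same law. Fix a density $\rho<1$ that is supercritical for $\mathbb L_2$, and hence for $\mathbb L_d$. Then the following hold (see \cite{DG,GMld}, and \cite{GGM} for this graph).
\begin{enumerate}
\item[(P1)] The lifetime $\zeta$ satisfies $\P(t\le\zeta<\infty)\le Ke^{-ct}$. The probability that all vertices of $A\times\{0\}$ have finite lifetime is at most $Ke^{-c|A|}$.
\item[(P2)] There is a $\theta>0$ such that for $\|z\|\le\theta t$, the probability that $(0,0)$ has infinite lifetime and $(z,t)$ has infinite backward lifetime, but no open path joins them, is at most $Ke^{-ct}$.
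\end{enumerate}

The third is that a bond process with a given finite range of dependence, and with marginals close enough to $1$, dominates independent percolation of density $\rho$ \cite{LSS}.

\begin{proof}[Proof of Lemma \ref{amplify}]
Work under $\P_s$ with $s\in[q,q']$. The events $E_j\setminus E_{j-1}$ are disjoint, and by stationarity their probabilities do not increase with $j$. So $\P_s(E_{m+1}\setminus E_m)\le1/m$, and $E_m$ differs from its translate by $e_1$ with probability at most $2/m$. The influences on $E_m$ therefore satisfy $|I_z-I_{z+e_1}|\le4/m$.

If some $I_z$ exceeds $m^{-1/4}$, it follows that $\sum_zI_z\ge c\sqrt m$. If not, we use \eqref{kkl}. In both cases $\sum_zI_z\ge cP(1-P)\log m$, where $P=\P_s(E_m)$. Since $I_z\le2\P_s(z\text{ is pivotal})$, \eqref{russo} gives $\frac d{ds}\log\frac P{1-P}\ge c\log m$. Now integrate from $q$ to $q'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{restart}]
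(a) We may assume that $Z\cap T\cap\Lambda=\emptyset$. Let $N$ be the set of $z\in Z\cap\Lambda$ that have a neighbour $y$ with $y\to T\inn\Lambda\setminus Z$. It is determined by the environment off $Z$. The event in question occurs exactly when some $z\in N$ has an arrow to such a neighbour. Thus $\P_q(N\ne\emptyset)\ge a$, and $a'\ge\epsilon a$.

If $|N|>k$, the sprinkling misses $N$ with probability at most $(1-\epsilon)^k$. Let $F$ be the event that $|N|\le k$ and the given values on $N$ provide no connection. Given the environment off $Z$, the unconditioned environment takes those same values on $N$ with probability at least $\beta^{|N|}$. So $\beta^k\P_q(F)\le1-a$.

(b) Let $Z$ be the set of sites reached from $x$ in $\Lambda$. Condition on $Z\ni y$ and on the environment in $Z$. Resampling the sites of $Z$ gives an environment with law $\P_q$. If this has a path from $y$ to $z$ in $\Lambda'$, then freeing the last vertex of that path in $Z$ connects $x$ to $z$ in the original environment. Sum \eqref{energy} over the $|\Lambda'|$ possible positions of this vertex.
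\end{proof}

\begin{proof}[Proof of Lemma \ref{phi}]
(a) Let $Z$ be the set of sites reached from $o$ in $S$. After its last visit to $Z$, a path from $o$ to a site outside $S$ steps to some $y\notin S$, and then uses only sites off $Z$. Let $\chi_n$ be the expected sum of $e^{\lambda\cdot x}$ over the sites $x$ reached from $o$ in at most $n$ steps. Conditioning on $Z$ and its arrows gives $\chi_n\le\sum_{x\in S}e^{\lambda\cdot x}+\varphi_{q,\lambda}(S)\chi_n$. So $\sum_x\P_q(o\to x)e^{\lambda\cdot x}<\infty$. By continuity the same is true for $\lambda\pm ce_i$ when $c$ is small, and \eqref{tilt} follows.

(b) Let $G$ be the set of sites connected to $T$ in $\Lambda$, and let $\partial G$ be the set of its neighbours in $\Lambda\setminus G$. The value of $G$ is determined by the environment on $G\cup\partial G$. Condition on $G\not\ni o$ and put $S=\Lambda\setminus(G\cup\partial G)$. If $o\in\partial G$ then $o$ is pivotal. Otherwise, every site of $\Lambda\setminus S$ that is reached from $o$ through $S$ lies in $\partial G$ and is pivotal. By \eqref{russo}, $P=\P_s(o\to T\inn\Lambda)$ satisfies $dP/ds\ge a(1-P)$ for $s\ge q$.
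\end{proof}

\begin{proof}[Proof of Lemma \ref{hops}]
Let $\Omega$ be the event that $\mc C_o$ contains arbitrarily large boxes. It has positive probability, as we see by sprinkling an infinite cluster at a density between $q_1$ and $q$. Condition on $\Omega$, and list $\mc C_o$ in breadth-first order as $x_1=o,x_2,\dots$.

For a positive definite matrix $\Sigma$ with least and greatest eigenvalues $\lambda_-\ge1$ and $\lambda_+$, write $|x|_\Sigma=|\Sigma^{-1/2}x|$. Let $U$ be independent and uniform on $[1,2]$, and let $X_\Sigma$ be the first $x_i$ with $|x_i|_\Sigma\ge U$. Then $1\le|X_\Sigma|_\Sigma\le3$, and $o\to X_\Sigma\inn\{x:|x|_\Sigma\le3\}$. Because $U$ has no atoms, the matrix $Q(\Sigma)=\E[X_\Sigma X_\Sigma^T]$ is continuous in $\Sigma$.

Fix a large $w$. Let $N$ be the first index such that $\{x_1,\dots,x_N\}$ contains a translate of $O_{\lceil2\sqrt w\rceil}$. If $\lambda_-=w$, this box has a point with $|x|_\Sigma\ge2$, so $|X_\Sigma|\le N$. Choose $W\ge w$ with $\E[\min(9,N^2/W)]<1/(2d)$. Then, for a unit eigenvector $f$ belonging to $\lambda_+$,
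\begin{equation}\label{thin}
\lambda_-=w\text{ and }\lambda_+\ge W\quad\Longrightarrow\quad f^TQ(\Sigma)f<\lambda_+/(2d).
\end{equation}

Put $\kappa=w/(2dW)$. Consider the compact convex set of symmetric matrices $\Sigma_0$ with $\tr\Sigma_0=1$ and $\Sigma_0\succeq\kappa I$. Given $\Sigma_0$, let $\Sigma$ be the multiple of it for which $\min(\lambda_-/w,\lambda_+/W)=1$. The map
\[
\Sigma_0\mapsto(1-d\kappa)\frac{Q(\Sigma)}{\tr Q(\Sigma)}+\kappa I
\]
takes this set continuously into itself. At a fixed point, which exists by Brouwer's theorem,
\begin{equation}\label{fixed}
\Sigma=aQ(\Sigma)+\kappa(\tr\Sigma)I\qquad\text{for some }a>0 .
\end{equation}
Multiplying by $\Sigma^{-1}$ and taking traces gives $d\ge a\E|X_\Sigma|_\Sigma^2\ge a$. If $\lambda_-=w$, then \eqref{thin} and \eqref{fixed} give $\lambda_+<\lambda_+/2+\kappa d\lambda_+\le\lambda_+$, which is absurd. So $\lambda_+=W$, and $\kappa\tr\Sigma\le w/2\le\lambda_-/2$. Hence $Q(\Sigma)\succeq\Sigma/(2d)$.

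The vector $Y=\Sigma^{-1/2}X_\Sigma$ thus has $|Y|\le3$ and $\E[(f\cdot Y)^2]\ge1/(2d)$ for every unit vector $f$. Therefore $(f\cdot Y)^2\ge1/(4d)$ with probability at least $1/(36d)$. Given $\eta'>0$, choose $u_1,\dots,u_d$ in turn, using an $f$ orthogonal to the vectors already chosen, so that
\[
|u_i|\le3,\qquad(f\cdot u_i)^2\ge1/(4d),\qquad\P(|Y-u_i|\le\eta')\ge c(d,\eta').
\]
The matrix $V$ with columns $u_i$ has $|\det V|\ge(4d)^{-d/2}$, so the norm of $V^{-1}$ is at most some $b'(d)$. Take $L=\Sigma^{1/2}V$, $b=3b'$, $\eta'=\eta/b'$ and $\alpha=c(d,\eta')\P_q(\Omega)$. Finally, $LO_1\supset O_r$ if $w$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{junction}]
We may take $z=o$. Choose $q_1<s_1<s_2<s_3<q_0$.

\medskip\noindent\emph{Step 1: renormalisation.} Put $k=4d$, $\eta=1/(4k)$ and $\delta=(1-\rho)/(2k)$. For a linear map $L$ to be chosen, place the vertex $n=(z,t)$ of $\mathbb L_d$ at $\Gamma(n)=L(2t\vv+(z,0))$. Start from an environment $\omega$ with law $\P_{s_2}$. Attach to each bond leaving $n$ its own $2k$ independent sprinklings of $\Gamma(n)+LO_{b+10k}$, each of density $\epsilon$. The overlap of these regions is bounded in terms of $d$. So we can fix $\epsilon$, independently of $L$, so that the total density is at most $s_3-s_2$.

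Now choose the following, in this order:
\begin{itemize}
\item $\delta'>0$ such that $a\ge1-\delta'$ implies $a'\ge1-\delta$ in Lemma \ref{restart}(a);
\item $\alpha$ from Lemma \ref{hops} at density $s_1$;
\item $h\ge m_0$ with $h^{-\kappa}\le\alpha\delta'$, where $m_0,\kappa$ come from Lemma \ref{amplify} for $s_1<s_2$;
\item $j$ with $(1-\epsilon^{|O_h|})^j\le\delta$;
\item $L$ from Lemma \ref{hops}, with $LO_\eta\supset O_{5hj}$.
\end{itemize}

We grow a connected set $Z$ of sites, all reachable within $Z$ from an initial box, and we reveal $\omega$ only on $Z$. A \emph{seed} is a box $x+O_h$ contained in $Z$. A \emph{hop} in direction $i$ from this seed has two stages, each of which uses a new sprinkling.

First add to $Z$ all sites that can be reached from $Z$ in $x+LO_b+O_h$. By Lemmas \ref{hops}, \ref{amplify} and \ref{restart}(a), with conditional probability at least $1-\delta$ the set $Z$ then contains a site $y\in x+L(e_i+O_\eta)+O_h$. Since $Z$ is connected and $\|y-x\|>3hj$, it contains sites at distances $3h,6h,\dots,3hj$ from $y$. The $j$ translates of $O_h$ centred at these sites are disjoint. With probability at least $1-\delta$ the second sprinkling frees one of them entirely, and we add it to $Z$. The result is a seed centred in $x+L(e_i+O_{2\eta})$.

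Suppose that we have a seed centred at $x\in\Gamma(n)+LO_1$, and that there is a bond from $n$ to $n'$. The coordinates of $L^{-1}(\Gamma(n')-x)$ lie in $[0,4]$. Round them to integers, and make that many hops in each direction. This takes at most $k$ hops, and $\frac12+2k\eta=1$. So with conditional probability at least $\rho$ we obtain a seed centred in $\Gamma(n')+LO_1$. Using an independent uniform variable attached to the bond, we discard some successes to make this probability exactly $\rho$.

For each vertex $n$, start from $Z=[\Gamma(n)]+O_h$, and test the bonds leaving the vertices reached so far, one generation at a time. The same $\omega$, sprinklings and uniform variables are used for all $n$. The set $\xi^n$ of vertices reached has the law of the open cluster of $n$ in $\mathbb L_d$. Its first $t$ generations are determined by the variables within distance $K(t+1)$ of $\Gamma(n)$, and the corresponding paths stay within that distance.

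\medskip\noindent\emph{Step 2: long lattice paths meet many surviving vertices.} Let $\zeta_n$ denote either the lifetime of $\xi^n$, or the backward lifetime of $n$ in an independent percolation on $\mathbb L_d$. Tile $\Z^d$ by cubes of side $W$. Call a cube \emph{good} if it contains $\Gamma(n)+LO_2$ for some $n$ with $\zeta_n=\infty$. We claim that for large $W$ the following has probability at least $1-Ke^{-cm}$: every lattice path from a given site to distance $m$ from it meets at least $m/(2W)$ good cubes.

Measure distances in cubes. If a cube is bad, the largest of its lifetimes determines a radius $r\ge1$ such that the event ``bad with radius $r$'' depends only on variables within distance $r$. By (P1), this event has probability at most $KW^de^{-cW(r-1)}$. Also, the probability of being bad tends to $0$ as $W\to\infty$. Indeed the cube contains many well separated vertices, and by (P1) their survival events are asymptotically independent. So ``bad with radius $r$'' has probability at most $\sigma^r$, where $\sigma\to0$ as $W\to\infty$.

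Given a lattice path, go through its bad cubes in decreasing order of radius, and select greedily a family whose balls, of radii $r_i$, are disjoint. The doubled balls and the good cubes cover the path. Extract from them a chain of distinct sets, each touching the next, that joins the ends of the path. Let the chain have $g$ good cubes, and put $N=g+5\sum r_i$, the sum being over the balls in the chain. Then $N\ge m/W$. If $g<m/(2W)$ then $\sum r_i\ge N/10$. There are at most $K(d)^N$ possible chains with a given $N$, and by independence each such chain occurs with probability at most $\sigma^{N/10}$. This proves the claim. Part (a) of the lemma follows.

\medskip\noindent\emph{Step 3: attaching to the renormalised lattice.} Complete the environment to one with law $\P_q$ by a final sprinkling, whose density at each site is at least $q_0-s_3$. Extend $\Gamma$ linearly to $\R^d$. Choose $v\in\Z^d$ with $\|v\|\ge5$ so that $\Gamma^{-1}(v+O_{10})\subset\{(z,t):\|z\|\le\theta t,\ t\ge1\}$. We may assume that $m$ is large. Fix $x\in O_{3m}$ and $y\in mv+O_{3m}$. In what follows, ``typically'' means off an event of probability at most $Ke^{-cm}$, uniformly in $q\ge q_0$.

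Condition on everything except the final sprinkling. Explore the forward cluster of $x$ in $x+O_m$, revealing the final sprinkling on each cube when that cube is first entered. Each cube is entirely freed with conditional probability at least $(q_0-s_3)^{W^d}$. By Step 2, typically, if $\rad\mc C_x\ge m$ then some good cube that is entered is entirely freed. In that case $x$ is connected in $O_{5m}$ to all of $[\Gamma(n)]+O_h$, for some $n$ with $\Gamma(n)\in O_{5m}$ and $\xi^n$ infinite.

Fix $n$ with $\Gamma(n)\in O_{5m}$. Call a cube \emph{$n$-good} if it contains $\Gamma(n')+LO_2$ for some $n'\in\xi^n$. Typically, if $\xi^n$ is infinite then every lattice path from $y$ to distance $m$ meets at least $m/(2W)$ cubes that are $n$-good. This statement involves only $\xi^n$, so it may be checked for independent percolation. There it follows from Step 2 for backward lifetimes, together with (P2) and the choice of $v$.

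Now explore the backward cluster of $y$ in $y+O_m$, revealing the final sprinkling on each cube when it is first needed. As before, typically, if $\rad\mc B_y\ge m$ and $\xi^n$ is infinite then some $n$-good cube that meets this cluster is entirely freed. That cube contains a seed reached from $[\Gamma(n)]+O_h$. A union bound over $n$, $x$ and $y$ completes the proof, since all the paths used lie in $O_{K_0m}$ for a suitable $K_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cone}]
By Lemma \ref{junction}(a), with probability at least $1-Ke^{-cm}$ an infinite self-avoiding path starts in $O_m$. Following it, we find a site of $O_{2m}$ whose forward cluster is infinite and whose backward cluster has radius at least $m$. If there is such a site in $mv+O_{2m}$ and $J_m(o)$ occurs, then $\rad\mc C_o\ge m$ implies $\rad\mc C_o\ge2m$. Similarly, if there is such a site in $-mv+O_{2m}$ and $J_m(-mv)$ occurs, then $\rad\mc B_o\ge m$ implies $\rad\mc B_o\ge2m$. Summing over dyadic multiples of $r$ gives the bounds in Theorem \ref{main}(b). By those bounds, the site found in $O_{2m}$ is bi-infinite with probability at least $1-Ke^{-cm}$. In particular $\mc B_o$ is infinite with positive probability.

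It is clear that $C$ is a closed cone. Let $u\in v+O_1$ and $\epsilon<1$. On $J_{\lceil n\rceil}(o)$, a bi-infinite site in $O_{\epsilon n}$ is connected to a bi-infinite site in $nu+O_{\epsilon n}$. So $u\in C$. Next let $u,u'\in C$ be non-zero, and put $m=\lceil\epsilon n\rceil$ with $\epsilon$ small. Joining an $m$-link from $o$ to $[nu]$ with one from $[nu]+mv$ to $[nu]+[nu']+mv$ shows that $u+u'\in C$. So $C$ is convex.

Finally let $u\in\operatorname{int}C$ with $\|u\|=1$. Choose $\delta>0$ with $u-2\delta v\in C$ and $\|u-2\delta v\|>5\delta$, and put $m=\lfloor\delta n\rfloor$. With probability at least $1-Ke^{-cn}$ there is an $m$-link from $mv$ to $[nu]-mv$, and $J_m(o)$ and $J_m([nu]-mv)$ occur. On this event, if $\mc C_o$ is infinite then $o\to y$ for every $y\in[nu]+O_m$ with $\mc B_y$ infinite. Now \eqref{in} follows by compactness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{criterion}]
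Take $v$ from Lemma \ref{junction} with $q_0=q$, and put $a=x+mv$. If $c_0$ is small then $\ell\cdot a\ge m$, $\|x\|>4m$ and $m\le R$. Choose a coordinate vector $e$ with $|a\cdot e|\le|a|/\sqrt2$, and let $k=\lceil R/m\rceil$. Place the vertex $(j,t)$ of $\mathbb L_2$ at $k(jme+ta)$.

Consider the bond from $(j,t)$ to $(j+i,t+1)$, where $i\in\{-1,0,1\}$. Put $z_l=k(jme+ta)+l(a+ime)$. Declare the bond open if, for each $0\le l<k$, there is an $m$-link from $z_l$ to $z_l+x$ in $z_l+O_R$, and $J_m(z_l+x)$ occurs. The links along any path of open bonds can be joined.

A bond is closed with probability at most $k(c_0m/R+Ke^{-cm})$, which is at most $3c_0$ if $c_0$ is small. Its state depends only on sites within distance $KR$ of the segment from $z_0$ to $z_k$. The vectors $kme$ and $ka$ have length at least $R$, and the lines they span meet at an angle of at least $\pi/4$. So the range of dependence in $\mathbb L_2$ is bounded independently of $x$, $m$ and $R$. For small $c_0$, the open bonds therefore dominate independent percolation of density $\rho$.

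Let $\epsilon<\theta/2$. By (P1) and (P2), off an event of exponentially small probability there is an open path from $[-\epsilon t,\epsilon t]\times\{0\}$ to $[-\epsilon t,\epsilon t]\times\{t\}$. Hence $a\in C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tilted}]
Repeated use of Lemma \ref{restart}(b) gives
\begin{equation}\label{chain}
\P_q\big(o\to x_1+\dots+x_k\inn O_{R_1+\dots+R_k}\big)\ge\prod_{i=1}^k\frac{q\,\P_q(o\to x_i\inn O_{R_i})}{|O_{R_i}|}.
\end{equation}

(b) By \eqref{chain}, $\P_q(o\to kx)\ge e^{-k\psi_q(x)}$. So if \eqref{tilt} held, $D_q$ would contain a neighbourhood of $\lambda$. Since $D_q=\{o\}$, the first assertion follows from Lemma \ref{phi}(a).

Next, the function
\[
\Psi(u)=\inf\Big\{\sum_ia_i\psi_q(x_i):\ \sum_ia_ix_i=u,\ a_i\ge0\Big\}
\]
is finite, non-negative and sublinear. Every linear function below it comes from a point of $D_q$, so $\Psi=0$. Write $x=\sum a_ix_i$ with $\sum a_i\psi_q(x_i)<\delta/2$. Then apply \eqref{chain} to $\lfloor Ma_i\rfloor$ copies of each $x_i$ and a bounded number of unit steps.

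\medskip
(a) Choose $q^*\in(q,q_2)$, and a unit vector $\ell$ that has a positive multiple in $D_{q^*}$. On $[q,q^*]$ the function
\[
t(s)=\inf\{\psi_s(x)/(\ell\cdot x):\ell\cdot x>0\}
\]
is positive, finite and non-increasing. So there are $q\le s<s+2\epsilon\le q^*$ such that, with $t=t(s+2\epsilon)$ and $t'=(1+\frac1{4d})t$, we have $t(s)<t'$. We shall show that $\varphi_{s,t\ell}(S)<1$ for some $S$. This suffices, by monotonicity in $q$.

Suppose not. Let $Z$ be the set of sites reached from $o$ in $O_R$, and for each density $\sigma$ put
\[
f(\sigma,R)=\E_\sigma\Big[\max_{y\in Z}e^{t\ell\cdot y}\Big].
\]
Bounding the maximum by a sum, and using the definition of $t$, we get
\begin{equation}\label{fup}
f(s+2\epsilon,R)\le|O_R|^2/q .
\end{equation}
On the other hand, $Y=\sum_{y\in Z}e^{t\ell\cdot y}$ satisfies $\E_s[Y]\ge\sum_{j=0}^{R-1}\varphi_{s,t\ell}(O_j)\ge R$. We now convert this large sum into a large maximum.

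Work under $\P_s$, and condition on $Z$ and the environment in $Z$. At least half of $Y$ comes from sites at which $\ell\cdot y$ is within $K\log R$ of its maximum. So for some $h$, the number $N$ of $y\in Z$ with $h\le\ell\cdot y<h+1$ satisfies $Ne^{th}\ge Y/(K\log R)$.

Since $t(s)<t'$, \eqref{chain} provides a fixed $x$ with $\ell\cdot x>0$ and a $K_2$ such that
\[
\P_s(o\to jx\inn O_{K_2j})\ge e^{-t'j\,\ell\cdot x}\qquad\text{for all }j\ge0 .
\]
Let $j_0=\lceil\log|O_R|/(t'\ell\cdot x)\rceil$. Among our $N$ sites choose $N'\ge N/(K\log R)^d$ sites $y$ for which the boxes $y+O_{K_2j_0}$ are disjoint. Put $j=\lfloor\log N'/(t'\ell\cdot x)\rfloor\le j_0$. In an unconditioned environment, with probability at least $1-(1-1/N')^{N'}\ge\frac12$, one of these sites $y$ is connected to $y+jx$ in its box. By Lemma \ref{restart}(a), after a sprinkling of density $\epsilon$ the origin is connected in $O_{2R}$ to $\{y:\ell\cdot y\ge h+j\,\ell\cdot x\}$ with conditional probability at least $\epsilon/2$.

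Since $1-t/t'\le1/(4d)$ and $N'\le|O_R|$,
\[
e^{t(h+j\ell\cdot x)}\ge ce^{th}(N')^{t/t'}\ge cYR^{-1/4}(\log R)^{-d-1}.
\]
Taking expectations gives $f(s+\epsilon,2R)\ge\sqrt R$ for large $R$.

Finally, work under $\P_{s+\epsilon}$ and grow a set $Z$ from $\{o\}$ in $k$ rounds. In each round let $y$ maximise $\ell\cdot y$ over the current set $Z$. Add all sites reachable from $Z$ in $y+O_{2R}$, using a new sprinkling of density $\epsilon/k$. Lemma \ref{restart}(a), applied to each half-space $\{y':\ell\cdot y'\ge a\}$, shows that a round multiplies $\max_Ze^{t\ell\cdot y}$ by a factor whose conditional mean is at least $(\epsilon/k)f(s+\epsilon,2R)$. Hence
\[
f(s+2\epsilon,2kR)\ge(\epsilon/k)^kR^{k/2}.
\]
For $k=4d+1$ and large $R$ this contradicts \eqref{fup}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
By Lemmas \ref{tilted}(a) and \ref{phi}(a), \eqref{tilt} holds for some $\lambda$. Hence $\lambda\cdot u\le-c\|u\|$ on $C$, and $C$ contains no line.

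Also, there is a $K_2$ such that, with probability tending to $1$ as $r\to\infty$,
\begin{equation}\label{confine}
\text{every path with both ends in $O_r$ stays in $O_{K_2r}$.}
\end{equation}
To see this, suppose that such a path visits a distant site $y$. Apply \eqref{tilt} to the part before $y$ if $\lambda\cdot y\ge0$, and to the part after $y$ otherwise.

We claim that for each $u\notin C$ there is an $\epsilon>0$ with
\begin{equation}\label{zero}
\P_q(O_{\epsilon n}\to nu+O_{\epsilon n})\to0\qquad\text{as }n\to\infty .
\end{equation}
Take an interior point of $C$ that is not on the line $\R u$. The segment from it to $u$ meets the boundary of $C$ at some $w\ne o$. A hyperplane supporting $C$ at $w$ gives a unit vector $\ell$ with $\ell\cdot w=0<\ell\cdot u$, whose inner product with every point of $C$ is at most $0$.

Let $\epsilon$ be small, and put $m=\lfloor2\epsilon n\rfloor$. If \eqref{zero} fails, then by \eqref{confine} there are $\alpha>0$ and $K_3\ge1$ such that, for arbitrarily large $n$, there is an $m$-link from $o$ to $[nu]$ in $O_{K_3n}$ with probability at least $\alpha$. Rescale $w$ so that $\|w\|=3K_3$. For $1\le i\le k$ put $z_i=[inw]+mv$, and let
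\[
x=[(k+1)nw]+[nu]+2mv .
\]
By independence, with probability at least $1-(1-\alpha)^k$ there is an $m$-link from $z_i$ to $z_i+[nu]$ for some $i$. Since $w\in C$, with probability tending to $1$ there are $m$-links from $o$ to $[inw]$ and from $z_i+[nu]+mv$ to $x$ for every $i$, and the events $J_m$ needed to join them occur. Using \eqref{confine} again,
\[
\P_q(O_m\to x+O_m\inn O_{K_4kn})\ge1-(1-\alpha)^k-o(1),
\]
where $K_4$ is an integer that does not depend on $k$. If $\epsilon$ was chosen small enough in terms of $\ell\cdot u$, $v$ and $c_0$, then $m\le c_0\,\ell\cdot x$ for large $n$. Choose $k$ with $(1-\alpha)^k<c_0\epsilon/(K_4k)$. For large $n$, Lemma \ref{criterion} then contradicts the choice of $\ell$. This proves \eqref{zero}.

Now let $\ell$ be any unit vector with $\ell\cdot u<0$ on $C\setminus\{o\}$. Choose $\eta>0$ such that $\ell\cdot u<-2\eta$ whenever $u\in C$ and $\|u\|=1$. Tile $\Z^d$ by cubes of side $\lfloor\epsilon n\rfloor$. Call a cube \emph{bad} if it contains a site $x$ such that $x\to y\inn x+O_n$ for some $y$ with $\|y-x\|=n$ and $\ell\cdot(y-x)\ge-2\eta n$. By \eqref{zero} and compactness, we can fix $\epsilon<\eta/(2d)$ so that the probability of being bad tends to $0$ as $n\to\infty$.

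Given a path from $o$ to $y$, let $Q_0$ be the cube containing $o$. Given $Q_i$, follow the path from its last visit to $Q_i$ until it has moved a distance $n$, and let $Q_{i+1}$ be the cube it is then in. Stop at $Q_k$ if the path ends first. These cubes are distinct, and consecutive centres are within distance $2n$. Unless $Q_i$ is bad, the inner product of the centre with $\ell$ falls by at least $\eta n$ from $Q_i$ to $Q_{i+1}$.

So if $\ell\cdot y\ge0$ and $\|y\|/n$ is large, then $k\ge\|y\|/(3n)$ and at least $ck$ of the cubes are bad. There are at most $K^k$ possible sequences of cubes, and being bad has a finite range of dependence. Neither $c$, $K$ nor this range depends on $n$. For a large fixed $n$, such a sequence therefore exists with probability at most $2^{-k}$. Thus $\P_q(o\to y)\le Ke^{-c\|y\|}$ whenever $\ell\cdot y\ge0$.

Every $u\notin C$ has $\ell\cdot u>0$ for some such $\ell$: add a small multiple of $\lambda$ to a vector that separates $u$ from $C$. So \eqref{out} follows by compactness.
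\end{proof}

\begin{proof}[Proof of Lemma \ref{drift}]
Write $M=\lceil K_1\log R\rceil$, so that $w=-Mv$. Choose $K_1$ so that, for large $R$, all the events $J_M(z)$ with $z\in O_R$ occur with probability at least $1-R^{-3}$. Let $\Lambda=O_{2R}$ and $E=\{x\to T\inn\Lambda\}$, and put
\[
I=\sum_z\P_s(z\text{ is pivotal for }E),\qquad\Delta=g_s(x+w)-g_s(x).
\]
By \eqref{russo}, it is enough to show that $I\ge R^{1-\delta}\Delta-1/R$.

Let $\omega$ be the environment, and let $D(y)$ be the least number of steps in a path from $x$ to $y$. Fix an integer $k\in[R/16,R/8]$, and let $Z=\{y:D(y)<k\}$. The sets $Z$ and $A=\{y:D(y)=k\}$ are determined by the restriction of $\omega$ to $Z$.

Define a second environment $\hat\omega$ as follows. On $Z+w$ it is the translate of the restriction of $\omega$ to $Z$. On $Z\setminus(Z+w)$ it is sampled afresh. Elsewhere it equals $\omega$. Then $\hat\omega$ has law $\P_s$, and the sets defined from $x+w$ in $\hat\omega$, as $Z$ and $A$ were from $x$ in $\omega$, are $Z+w$ and $A+w$.

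With probability at least $\Delta-R^{-3}$, all of the following hold: $\omega\notin E$; $x+w\to T\inn\Lambda$ in $\hat\omega$; and all the events $J_M(z)$, $z\in O_R$, occur in $\hat\omega$. In that case $\hat\omega$ has a path $\Pi$ in $\Lambda\setminus(Z+w)$ from $a+w$ to $T$, for some $a\in A$. There are two possibilities.

\smallskip
\emph{Case 1: $\Pi$ avoids $Z$.} Then $\Pi$ is also a path in $\omega$. So $D(a)=k$, and $\omega$ belongs to the event
\[
F_a=\{x\to a\inn\Lambda,\ a+w\to T\inn\Lambda\}\setminus E .
\]

\emph{Case 2: $\Pi$ meets $Z$.} Let $y$ be its last vertex in $Z$. The rest of $\Pi$ is a path in $\omega$, so $y$ is pivotal for $E$. We show that $D(y)$ is close to $k$, by arguing in $\hat\omega$ and counting steps from $x+w$.

The site $y+w$ is reached in $D(y)$ steps. So some $y'\in y+w+O_M$ is reached in at most $D(y)$ steps and has $\rad\mc C_{y'}\ge M$. Indeed we may take $y'=x+w$ if this lies in the box, and otherwise a vertex of a shortest path at distance $M$ from $y+w$. The site $y$ is reached as well, but not in fewer than $k$ steps, because $y\notin Z+w$. Since $k>|O_M|$, this implies $\rad\mc B_y\ge M$. As $y=(y+w)+Mv$, the event $J_M(y+w)$ gives a path from $y'$ to $y$ with at most $|O_{K_0M}|$ steps. Hence
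\[
k-|O_{K_0M}|\le D(y)<k .
\]

Now sum over $k$. A given site $a$ arises in Case 1 for at most one $k$, and a given site $y$ arises in Case 2 for at most $|O_{K_0M}|$ values of $k$. So
\begin{equation}\label{sumk}
\frac R{20}\,(\Delta-R^{-3})\le|O_{K_0M}|\,I+\sum_{a\in O_{R/4}}\P_s(F_a).
\end{equation}

It remains to bound $\P_s(F_a)$. By Lemma \ref{tilted}(b) at density $q_0$, there is a $K_2$ such that $\P_s(a\to a+w\inn B_a)\ge R^{-\delta/2}$, where $B_a=a+O_{K_2M}\subset\Lambda$. Let $G_0$ be the set of sites reached from $x$ in $\Lambda$. Let $G$ be the set of sites connected to $T$ in $\Lambda$, and let $\partial G$ be the set of its neighbours in $\Lambda\setminus G$. Condition on these sets and on the environment in $G_0\cup G\cup\partial G$, and suppose that $F_a$ occurs. Resampling the sites of $G_0\cup G\cup\partial G$ gives an environment with law $\P_s$.

With probability at least $R^{-\delta/2}$, this environment has a path from $a\in G_0$ to $a+w\in G$ in $B_a$. Let $z'$ be its first vertex in $\partial G$, and let $z$ be its last vertex in $G_0$ up to and including $z'$. The vertices strictly between them were not resampled. So freeing both $z$ and $z'$ in $\omega$ makes $E$ occur. This means that either $z$ is pivotal in $\omega$, or $z'$ is pivotal in $\omega^z$. By \eqref{energy},
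\[
R^{-\delta/2}\,\P_s(F_a)\le\sum_{z,z'\in B_a}\Big(\P_s(z\text{ is pivotal})+\frac1s\P_s(z'\text{ is pivotal})\Big).
\]
Therefore $\sum_a\P_s(F_a)\le KM^{2d}R^{\delta/2}I$. For large $R$ the right side of \eqref{sumk} is then at most $R^\delta I/20$, and the lemma follows.
\end{proof}

\section{Proofs of Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:orthant}]
Every site is bi-infinite, so $q_1=0$, and Theorem \ref{main}(e) gives $\mc C_o=\Z^d$ for $q>q_2$. Let $0<q<q_2$. Then $\mc M_o$ is finite by part (d).

For $e\in\mc E\setminus\{\pm e_1\}$, consider the path from $o$ that steps in direction $e$ when $\mc G_x=\mc E$ and in direction $e_1$ otherwise. It is self-avoiding, so it has asymptotic direction $(1-\bar q)e_1+\bar qe$, where $\bar q=\P_q(\mc G_o=\mc E)\in(0,1)$. All these directions lie in $C$, and so $e_1\in\operatorname{int}C$.

Let $a\in\operatorname{int}C$. Since $-a\notin C$, the number $t_0=\inf\{t:u+ta\in C\}$ is finite. For $t>t_0$ we have $u+ta\in\operatorname{int}C$, so by \eqref{in}, a.s.\ $nu+\lceil nt\rceil a\in\mc C_o$ for all large $n$. For $t<t_0$, the ray $\{u+t'a:t'\le t\}$ generates a closed cone that meets $C$ only at $o$. By \eqref{out} this cone contains only finitely many sites of $\mc C_o$. The limit follows.

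For the half-orthant model we have just shown that $p_c=1-q_2$. When $p>p_c$, the cone $C$ contains the positive orthant and is invariant under permutations of the coordinates. Since it contains no line, averaging over permutations shows that $z\cdot\vv>0$ on $C\setminus\{o\}$. By \eqref{out}, for small $\eta>0$ all but finitely many $y\in\mc C_o$ satisfy $y\cdot\vv\ge\eta\|y\|_1$. Hence $\tilde p_c\le p_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
Every law other than $\delta_{\mc E}$ can be written uniquely as $(1-q)\nu+q\delta_{\mc E}$ with $\nu(\{\mc E\})=0$. The first assertion therefore follows from Fubini's theorem.

For the second, write $\mu_t=(1-q(t))\nu_t+q(t)\delta_{\mc E}$ with $q(t)=\frac12\mu_t(\{\mc E\})$. Suppose that for some $i\in\{1,2\}$ and $t<t'$ we have both $q(t)=q_i(\nu_t)$ and $q(t')=q_i(\nu_{t'})$. Raise $q(t)$ slightly and lower $q(t')$ slightly. The second law still gives more mass to every non-trivial increasing collection, so it stochastically dominates the first.

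If $i=1$ then by Theorem \ref{main}, $\mc C_o$ is infinite with positive probability under the first law but not under the second. If $i=2$ the same is true of $\mc M_o$. Either contradicts the domination. So each $i$ accounts for at most one value of $t$.
\end{proof}

\end{document}
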